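# Geometric RSK and the Gamma class of Fano quiver moduli

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gamma class of a Fano manifold determines a flat section of its quantum connection. Gamma conjecture I, as modified by Galkin, Hu, Iritani, Ke, Li, and Su, predicts that this section decays at the exponential rate at which the quantum period grows. We prove this for Fano quiver moduli spaces of every dimension and Picard rank. We also write the central charge of the structure sheaf as a positive exponential integral, as predicted by the mirror-symmetric Gamma conjecture. The main tool is geometric RSK, which separates the two geometric crystal structures on a matrix, and which we apply to all arrows of the quiver at once.

## 1. Introduction

The connection problem for a linear differential equation is to compare the natural solutions at two singular points. For example, the Bessel function $K_0$ is singled out by its decay at infinity, and its expansion at zero involves Euler's constant. Galkin, Golyshev, and Iritani [GGI] proposed a generalization to the quantum differential equation of any Fano manifold, in which Euler's constant becomes the Gamma class.

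In this paper, we solve this problem for Fano moduli spaces of quiver representations. The relevant solution is an alternating sum of functions that may be exponentially large. We control the cancellation with a subtraction-free change of variables from the theory of geometric crystals.

### 1.1. Main result

Let $X$ be a Fano manifold of dimension $n\ge1$, and let $\{\phi_a\},\{\phi^a\}$ be dual homogeneous bases of its cohomology. For a class $\phi$, set
$$J_\phi(t,\hbar)=\phi+\sum_{\beta\ne0}\sum_a t^{c_1\cdot\beta}\Big\langle\phi,\frac{\phi^a}{\hbar-\psi}\Big\rangle_{0,2,\beta}\phi_a .$$
The *quantum period* $G_X(t)=\sum G_kt^k$ is the $H^0$-component of $J_1(t,1)$. The *A-model conifold value* is
$$T_{\rm con}=\limsup_k|k!\,G_k|^{1/k}.$$
Let $\widehat\Gamma_X=\prod\Gamma(1+\delta_i)$, where the $\delta_i$ are the Chern roots of $X$, and define
$$Z_\phi(t)=\int_X\widehat\Gamma_X\,t^{-c_1}J_\phi(t,-1)\qquad(t>0).$$
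The functions $t^{n/2-\deg\phi}Z_\phi(t)$ are the coordinates, at $\hbar=1/t$, of the flat section attached to $\widehat\Gamma_X$ in [GGI]. The function $Z_1$ is the central charge of $\mathcal O_X$.

**Conjecture 1.1** (Modified Gamma conjecture I, weak form [GHIKLS]). *For every $\phi$ there is a $C$ such that $Z_\phi(t)=O(t^Ce^{-T_{\rm con}t})$ as $t\to\infty$.*

Fix an acyclic quiver and a dimension vector $(r_v)$ with all $r_v>0$. Set
$$V=\bigoplus_{a:u\to v}\operatorname{Hom}(\mathbb C^{r_u},\mathbb C^{r_v}),\qquad G=\Big(\prod_v\mathrm{GL}_{r_v}\Big)\Big/\mathbb C^*.$$
The character $\kappa=\det V$ equals $\prod_v\det_v^{\kappa_v}$, where $\kappa_v=\sum_{u\to v}r_u-\sum_{v\to u}r_u$. Following [FRS], we call $X=V/\!/_\kappa G$ a *Fano quiver moduli space* if

- $\sum_v\kappa_vr'_v\ne0$ for every dimension vector $r'\le r$ other than $0$ and $r$;
- the unstable locus has codimension at least two.

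Examples include coprime Kronecker moduli spaces, moduli of points in projective space with coprime numerical data, and quiver flag varieties for which $\kappa_v>0$ away from the source.

**Theorem 1.2.** *Let $X$ be a Fano quiver moduli space of dimension $n\geq 1$.*

1. *Conjecture 1.1 holds for $X$. The rate is sharp: $Z_1(t)\sim C\,t^{-n/2}e^{-T_{\rm con}t}$ with $C>0$.*
2. *There are a Laurent polynomial $f_X$ in $n$ variables with positive real coefficients, and a Haar measure $\omega$ on $\mathbb R_{>0}^n$, such that*
$$Z_1(t)=\int_{\mathbb R_{>0}^n}e^{-tf_X}\,\omega\quad(t>0),\qquad T_{\rm con}=\min_{\mathbb R^n_{>0}}f_X .$$

For example, two parallel arrows with dimension vector $(1,1)$ give $X=\mathbb P^1$. Here $G_X=\sum t^{2k}/k!^2$, $T_{\rm con}=2$, $f_X=y+y^{-1}$, and $Z_1(t)=2K_0(2t)$.

### 1.2. Gamma conjectures

The original Gamma conjecture I has the spectral radius $\rho$ of quantum multiplication by $c_1$ in place of $T_{\rm con}$. It assumes Property $\mathcal O$, which requires in particular that $\rho$ be a simple eigenvalue. That version fails for some toric manifolds [GHIKLS], and this led to Conjecture 1.1. For quiver moduli, we reduce the original version to an equality of two numbers.

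**Corollary 1.3.** *A Fano quiver moduli space with Property $\mathcal O$ satisfies the original Gamma conjecture I if and only if $\rho=T_{\rm con}$.*

Conjecture 1.1 holds for toric Fano manifolds [Iri, GI, GHIKLS]. Gamma conjecture I is known for Grassmannians [GGI], all flag varieties [Cho], del Pezzo surfaces [HKLY], and threefolds of Picard rank one [GZ], among other cases. Theorem 1.2(2) is an instance of the mirror-symmetric Gamma conjecture [Iri, AGIS]. The toric case [Iri] and the flag case [Cho] are the closest earlier results, and we use the former. To our knowledge, neither part of Theorem 1.2 was known for Kronecker moduli or quiver flag varieties in general.

Candidate Laurent polynomials for some of these spaces appear in [Kal, HK], where they are compared with finitely many terms of the quantum period. Johnston [Joh] proves period identities for a class of varieties with cluster structures. These works concern the compact torus cycle and do not address the Gamma class.

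### 1.3. Commuting crystal actions and gRSK

Brubaker, Frieden, Pylyavskyy, and Scrimshaw [BFPS] showed that geometric RSK (gRSK) splits a matrix into two patterns, one carrying the row crystal and the other the column crystal. This lets them read off the invariants of either crystal.

We put a matrix on each arrow and send its two patterns to the two ends of the arrow. At each vertex we multiply the patterns that arrive. The result is one pattern per vertex, together with further coordinates that play the role of the invariants in [BFPS]. Integrating out the patterns gives Whittaker functions, as in [OSZ]. Whittaker inversion then turns a regularized version of $Z_1$ into a positive integral over the remaining coordinates.

The product formula for patterns comes from the theory of hives and potentials [HKa, BK, GS]; see also [Chh, BL] on geometric tensor product multiplicities. The Mellin–Barnes integrals below are hemisphere partition functions in the sense of Hori and Romo [HR]. Our regularization is the physicists' device of adding massive matter and letting its mass tend to infinity.

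### 1.4. Future work

We do not determine when $\rho=T_{\rm con}$, and we do not prove that $f_X$ can be chosen with integer coefficients. It would also be natural to extend Theorem 1.2 to zero loci of vector bundles on quiver moduli.

### 1.5. Outline of paper

In §2 we express the $Z_\phi$ through a toric integral. In §3 we construct the change of variables and tropicalize it. In §4 we regularize the $Z_\phi$ and write them as integrals in the new coordinates. In §5 we prove Theorem 1.2 and Corollary 1.3. Appendix A contains four technical proofs.

**Notation.** The letter $C$ denotes a constant that may change from line to line. Integrals over algebraic tori are taken over the positive real points, with logarithmic Lebesgue measure.

## 2. Background on quiver moduli

### 2.1. Weights

Give $\hat{\mathfrak t}=\bigoplus_v\mathbb R^{r_v}$ coordinates $s_{v,i}$, and write $|s_v|=\sum_is_{v,i}$. Fix a vertex $v_0$ and let $\mathfrak t=\{|s_{v_0}|=0\}$. Projection along $(1,\dots,1)$ identifies $\mathfrak t$ with the real cocharacter space of the maximal torus $T\subset G$. Let $\mathfrak S$ be the Weyl group.

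The letter $w$ ranges over the weights $s_{v,i}-s_{u,j}$ of $V$, with multiplicity, and $\alpha$ ranges over the roots. Thus $\kappa=\sum w$. Since the quiver is acyclic, there is an $\mathfrak S$-fixed point $s^\circ\in\mathfrak t$ with all $w(s^\circ)>0$.

The variety $X$ is smooth and Fano, its line bundles correspond to characters of $G$, and $c_1=\kappa$ [FRS]. Its cohomology is a quotient of $\mathbb C[\mathfrak t]^{\mathfrak S}$ [KW]. We write $x$ for the variable on $\mathfrak t$ when it denotes Chern roots. Our two hypotheses also imply that $X_T=V/\!/_\kappa T$ is a toric Fano manifold with toric divisors $w(x)$.

### 2.2. $I$-functions

For a homogeneous $P\in\mathbb C[\mathfrak t]^{\mathfrak S}$, define
$$I_P(t,\hbar)=\sum_dt^{\kappa(d)}P(x+d\hbar)\prod_w\frac{\prod_{k\le0}(w+k\hbar)}{\prod_{k\le w(d)}(w+k\hbar)}\prod_\alpha\frac{\prod_{k\le\alpha(d)}(\alpha+k\hbar)}{\prod_{k\le0}(\alpha+k\hbar)},$$
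where $d$ runs over the effective curve classes of $X_T$. Each coefficient of $t$ is $\mathfrak S$-invariant and regular at $x=0$, so it defines a class on $X$.

**Proposition 2.1.** *There is a constant $c$ such that*
$$I_P=e^{ct/\hbar}\sum_aM_{P,a}(t,\hbar)J_{\phi_a},$$
*where $M_{P,a}$ is a homogeneous polynomial of degree $\deg P-\deg\phi_a$. In particular, $I_1=e^{ct/\hbar}J_1$.*

This is a standard consequence of quasimap theory; see Appendix A. If we choose $P$'s lifting the $\phi_a$, then $M$ is the identity at $t=0$. By homogeneity it is unitriangular, so its inverse is polynomial. Put
$$\mathcal Z_P(t)=\int_X\widehat\Gamma_X\,t^{-c_1}I_P(t,-1).$$
Then
$$Z_1=e^{ct}\mathcal Z_1,\qquad Z_\phi\in e^{ct}\sum_P\mathbb C[t]\,\mathcal Z_P. \tag{2.1}$$

### 2.3. The toric integral

For $U\in\mathfrak t^*$, let
$$A(U)=\int_{s^\circ+i\mathfrak t}\prod_w\Gamma(w(s))\,e^{\langle U,s\rangle}\,ds .$$
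Here $ds$ is the positive measure obtained by dividing lattice Lebesgue measure by $(2\pi)^{\dim\mathfrak t}$. Mellin inversion identifies $A$ with the Landau–Ginzburg integral of $X_T$. Iritani's theorem [Iri, Thm. 4.14] therefore says that
$$A(U)=\sum_d\int_{X_T}e^{\langle U,x-d\rangle}\prod_ww(x)\,\Gamma(w(x-d)).$$
Since $X_T$ is Fano, this series is entire in $U$. Write
$$\mathfrak s=\prod_\alpha\frac1{\Gamma(\alpha)}=\mathfrak d\,\Pi,\qquad\mathfrak d=\prod_{\alpha>0}\alpha,\qquad\Pi=\prod_{\alpha>0}\frac{-\sin\pi\alpha}\pi .$$
The operator $\Pi(\partial)$ is a linear combination of translations by the vectors $i\pi\sum_{\alpha>0}\pm\alpha$. Set $B=\Pi(\partial)A$ and $U_t=-\kappa\log t$.

**Proposition 2.2.** *We have $|\mathfrak S|\,\mathcal Z_P(t)=(P\mathfrak d)(\partial)B(U_t)$.*

*Proof.* The operator $(P\mathfrak s)(\partial)$ multiplies the $d$th term of $A$ by $(P\mathfrak s)(x-d)$. The $d$th term of $I_P(t,-1)$ is
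$$t^{\kappa(d)}P(x-d)\frac{\mathfrak s(x-d)}{\mathfrak s(x)}\prod_w\frac{\Gamma(w(x-d))}{\Gamma(w(x))}.$$
Now use $\widehat\Gamma_X=\prod_w\Gamma(1+w)/\prod_\alpha\Gamma(1+\alpha)$ and Martin's formula $|\mathfrak S|\int_Xg=\int_{X_T}g\prod_\alpha\alpha$ [Mar]. ∎

**Lemma 2.3.** *There are polynomials $Q_1,\dots,Q_l$ on $\mathfrak t$ with the following property. For every polynomial $Q$, the function $Q(\partial)A$ is a linear combination of the $Q_a(\partial)A$, with coefficients polynomial in finitely many exponentials $e^{-\langle U,d\rangle}$. The same holds for $B$.*

*Proof.* Let $d$ be a cocharacter represented by a vector of zeros and ones, with $\kappa(d)>0$. The functional equation of $\Gamma$ gives
$$\prod_{w(d)=1}w(\partial)\,A=e^{-\langle U,d\rangle}\prod_{w(d)=-1}w(\partial)\,A .$$
The order on the right is smaller by $\kappa(d)$. By induction on order, it suffices to show that the products $\prod_{w(d)=1}w$ have no common complex zero $s\neq0$.

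Given $s\ne0$, take a level set of its coordinates. By our first hypothesis, either this set or its complement has an indicator vector $d$ with $\kappa(d)>0$. The corresponding product is nonzero at $s$.

All translations in $\Pi(\partial)$ multiply $e^{-\langle U,d\rangle}$ by the same sign, so the argument also applies to $B$. ∎

## 3. Geometric RSK for quivers

Call a birational map of tori *admissible* if it and its inverse are subtraction-free and it preserves the logarithmic volume form up to sign. Such a map preserves the measure on positive points, and it tropicalizes to a bijection of lattices.

### 3.1. Patterns

A *pattern* of width $r$ and height $k\ge r$ is an array $\mathbf z=(z_{i,j})$ with $1\le i\le r$ and $i\le j\le k$. Its *shape* is $(z_{1,k},\dots,z_{r,k})$. Its *decoration* is
$$F(\mathbf z)=\sum\frac{z_{i,j+1}}{z_{i,j}}+\sum\frac{z_{i,j}}{z_{i+1,j+1}}+\mathbb 1_{k>r}\,z_{r,r},$$
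where the sums include all ratios whose entries lie in the array.

Let $\Delta_{[i,j]}(g)$ be the minor of $g$ in rows $i,\dots,j$ and columns $1,\dots,j-i+1$. The ratios $z_{i,j}=\Delta_{[i,j]}/\Delta_{[i+1,j]}$ identify generic lower triangular $r\times r$ matrices with patterns of width and height $r$ [BFPS, §3.2]. We use this identification throughout. Let $W(y)$ be the lower bidiagonal matrix with diagonal $y$ and subdiagonal entries $1$.

**Theorem 3.1** ([NY, OSZ]; see [BFPS, §4] for these conventions). *Let $\mathbf x$ be an $r\times k$ matrix, $k\ge r$, with columns $x^j$ and rows $x_i$. Let $\mathbf z$ and $\mathbf z'$ be the patterns of width $r$ and heights $r$ and $k$ given by the above ratios of minors of*
$$W(x^1)\cdots W(x^k)\qquad\text{and}\qquad W(x_1)\cdots W(x_r).$$
*Then $\mathbf x\mapsto(\mathbf z,\mathbf z')$ is an admissible map to pairs with a common shape, and*
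$$\sum x_{ij}=F(\mathbf z)+F(\mathbf z')+\delta_{k,r}z_{r,r}.$$

### 3.2. Duals and products

For a lower triangular matrix $g$, let $\iota(g)=\epsilon g^{-1}\epsilon$, where $\epsilon=\operatorname{diag}((-1)^i)$.

**Lemma 3.2.** *The map $\iota$ is admissible and preserves $F$. It inverts the diagonal entries, and it inverts and reverses the shape.*

**Lemma 3.3.** *There is an admissible map $(g,g')\mapsto(u,gg')$, with $u$ in a torus, such that:*

1. *the entries of the shapes of $g$ and $g'$ are Laurent monomials in $u$ and the shape of $gg'$;*
2. *$F(g)+F(g')-F(gg')$ is a sum of Laurent monomials in the same variables.*

*The coordinates $u$ are minors of the block matrix $(g\mid gg')$.*

Both lemmas are essentially known [BK, GS]. Appendix A proves them in the form we need.

**Example 3.4.** For $r=2$ we have $F(g)=(g_{11}+g_{22})/g_{21}$. If $b,b',b''$ are the lower left entries of $g,g',gg'$, then
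$$F(g)+F(g')-F(gg')=\frac{b'\det g}{b\,b''}+\frac{b''}{b\,b'}+\frac{b\det g'}{b'b''}.$$

### 3.3. The change of variables

Fix $N>\max r_v$, and put an $N\times N$ matrix $\mathbf x^a$ on each arrow $a:u\to v$. Its first $r_v$ rows and first $r_u$ columns index the weights of $V$ on that arrow. The other rows and columns are *padding*.

Let $Y$ be the product of all entries in padding rows, times the product of all entries in padding columns. Let $\epsilon_v$ be the indegree of $v$ minus its outdegree.

**Theorem 3.5.** *There is an admissible map $(\mathbf x^a)\mapsto(u,(M_v))$, where $u$ lies in a torus and $M_v$ is lower triangular of size $r_v$, with the following properties. Write $\lambda_v$ for the shape of $M_v$.*

1. *We have $\sum x^a_{ij}=\mathcal C(u,\lambda)+\sum_vF(M_v)$, where $\mathcal C$ is a sum of Laurent monomials.*
2. *The function $Y$ is a Laurent monomial in $(u,\lambda)$.*
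3. *The entry $(M_v)_{ii}$ is the product of the $i$th rows of the incoming matrices, divided by the product of the $i$th columns of the outgoing matrices.*
4. *Every coordinate is homogeneous in $\mathbf x$, and $\lambda_{v,i}$ has degree $N\epsilon_v+r_v+1-2i$.*

*Proof.* Apply Theorem 3.1 to each $\mathbf x^a$. Give the head $v$ the upper left $r_v\times r_v$ block of the first product of bidiagonal matrices. Give the tail $u$ the upper left $r_u\times r_u$ block of the second product.

The pattern of a block of size $r$ consists of the entries $z_{i,j}$ with $j\le r$. Since $N>r$, different blocks use disjoint sets of coordinates. In Theorem 3.1, the terms outside the decorations of the blocks involve the blocks only through their shapes. The same is true of $Y$, which is a product of ratios of determinants.

At each vertex, apply $\iota$ to the blocks from outgoing arrows, and let $M_v$ be the product of all the blocks in a fixed order. Repeated use of Lemmas 3.2 and 3.3 gives an admissible map satisfying (1) and (2). Taking diagonals gives (3).

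For (4), let $\tau=\operatorname{diag}(b^{-i})$. Then $W(by)=b\,\tau W(y)\tau^{-1}$. Thus scaling $\mathbf x$ by $b$ conjugates every factor by $\tau$ and multiplies it by $b^{\pm N}$. All the minors used above are therefore homogeneous. The lower left $k\times k$ minor of $M_v$ has degree $kN\epsilon_v-k(r_v-k)$, which gives the stated degrees. ∎

### 3.4. Tropicalization

For each $v$, introduce a variable $q_v$ and an auxiliary pattern $\mathbf y_v$ of width $r_v$, height $2N$, and shape $\lambda_v/q_v$. Consider the torus with coordinates $u,\lambda,q$ and the non-shape entries of the $\mathbf y_v$. Let $\Lambda$ be its cocharacter lattice, and identify its positive points with $\Lambda_{\mathbb R}$ by $-\log$. Define integral linear forms $\ell_j,m,\vartheta_v$ by
$$\mathcal C+\sum_vF(\mathbf y_v)=\sum_je^{-\ell_j},\qquad Y\prod_{v,i}\frac{\lambda_{v,i}}{q_v}=e^{-m},\qquad q_v=e^{-\vartheta_v}.$$
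We view $\vartheta=(\vartheta_v)$ as the form $\sum\vartheta_v|s_v|$ on $\hat{\mathfrak t}$, and write $\bar\vartheta$ for its restriction to $\mathfrak t$.

Give $\mathbf y_v$ the degrees it has as an output of Theorem 3.1. Its shape then has degrees $2N+r_v+1-2i$. Together with Theorem 3.5(4), this defines a vector $h_0\in\Lambda$ with
$$\ell_j(h_0)=1\ \text{ for all }j,\qquad\vartheta_v(h_0)=N(\epsilon_v-2). \tag{3.1}$$

**Proposition 3.6.** *The form $m$ is nonnegative on the cone $\{\ell_j\ge0\text{ for all }j\}$. Let $\Sigma$ be the face where $m=0$, let $S=\{j:\ell_j|_\Sigma=0\}$, and let $H_0=\operatorname{span}\Sigma\cap\ker\vartheta$.*

1. *The map $\vartheta$ sends $\operatorname{span}\Sigma$ onto the real character space of $G$.*
2. *We have $\dim H_0=n$ and $\Sigma\cap H_0=0$.*
3. *There is an $h_1\in\Sigma\cap\Lambda$ with $\vartheta(h_1)=\kappa$ and $\ell_j(h_1)\ge1$ for all $j\notin S$.*

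*Proof.* Tropicalize Theorem 3.5 using $\min$. It becomes a bijection from tuples of nonnegative integer matrices to the following data: a point $(u,\lambda)$ with $\operatorname{Trop}\mathcal C\ge0$, and an integer Gelfand–Tsetlin pattern of shape $\lambda_v$ at each vertex. On these data $\operatorname{Trop}Y\ge0$, with equality exactly when the padding vanishes.

The matrices with zero padding index the monomial basis of $\operatorname{Sym}V$. Compare characters using Theorem 3.5(3). For dominant $\lambda$, we find that the number of $u$ with $\operatorname{Trop}\mathcal C\ge0$ and $\operatorname{Trop}Y=0$ is the multiplicity of the highest weight $\lambda$ in $\operatorname{Sym}V$.

On our cone, the tropical $\mathbf y_v$ is a nonnegative Gelfand–Tsetlin pattern, so $\lambda$ is dominant and $m\ge0$. Equality forces $\mathbf y_v=0$ and $\lambda_v=(\vartheta_v,\dots,\vartheta_v)$. Hence the lattice points of $\Sigma$ over a character $\vartheta$ count the semi-invariants of weight $\vartheta$. Their number is $h^0(X,L_\vartheta)$, because the unstable locus has codimension at least two.

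Consequently $\vartheta(\Sigma)$ lies in the character space of $G$ and contains the ample cone, which proves (1). Taking $\vartheta=0$ shows that $\Sigma\cap H_0=0$.

By Kodaira vanishing, the rational polytope $\Sigma\cap\{\vartheta=\kappa\}$ has Ehrhart function $k\mapsto\chi(X,L_\kappa^{k})$. It therefore has dimension $n$. By Ehrhart–Macdonald reciprocity and Serre duality, it has exactly one lattice point $h_1$ in its relative interior. Since $\kappa$ is interior to $\vartheta(\Sigma)$, the point $h_1$ is in the relative interior of $\Sigma$. This proves (2) and (3). ∎

## 4. Regularized central charges

Put $p_v^+=\sum_{u\to v}(N-r_u)$ and $p_v^-=2N+\sum_{v\to u}(N-r_u)$. For large real $K$, define
$$E_K(s)=\prod_{v,i}\left(\frac{\Gamma(K+s_{v,i})}{\Gamma(K)K^{s_{v,i}}}\right)^{p_v^+}\left(\frac{\Gamma(K-s_{v,i})}{\Gamma(K)K^{-s_{v,i}}}\right)^{p_v^-}$$
and
$$\mathcal Z_{P,K}(t)=\frac1{|\mathfrak S|}\int_{s^\circ+i\mathfrak t}P(s)\,\mathfrak s(s)\,E_K(s)\prod_w\Gamma(w(s))\,t^{-\kappa(s)}\,ds .$$
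The integral converges absolutely by Stirling's formula, since $p_v^-\ge2N$. Without $E_K$ it can diverge.

### 4.1. Comparison with the flat section

**Proposition 4.1.**

1. *For each $t>0$, we have $\mathcal Z_{P,K}(t)\to\mathcal Z_P(t)$ as $K\to\infty$.*
2. *There are invariant polynomials $P_1,\dots,P_l$ and a number $b\ge2$ such that, for every $P$ and all large $t$, the choice $K=t^b$ gives*
$$|\mathcal Z_P(t)|\le Ct^C\Big(\max_a|\mathcal Z_{P_a,K}(t)|+e^{-K/2}\Big).$$

*Proof.* Let $\gamma_K$ be a Gamma random variable of shape $K$. Then $\mathbb E(\gamma_K/K)^s=\Gamma(K+s)/(\Gamma(K)K^s)$. So $E_K$ is the Laplace transform of a probability density $k_K$ on $\hat{\mathfrak t}^*$, whose coordinates are independent signed sums of copies of $\log(\gamma_K/K)$. Since $E_K$ is bounded for real $s=O(\sqrt K)$,
$$\int k_K(u)\,|u|\,e^{\sqrt K|u|}\,du=O(K^{-1/2}). \tag{4.1}$$

Rotating the contour in Euler's integral gives
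$$|\Gamma(\sigma+iy)|\le\Gamma(\sigma)(\cos\theta)^{-\sigma}e^{-\theta|y|}\qquad(\sigma>0,\ 0\le\theta<\pi/2).$$
Choose $\theta$ with $2N\theta>\pi(N-1)$. In the inversion formula for $k_K$, move each contour to real part $\pm K/2$. We obtain a holomorphic extension satisfying
$$|k_K(u+i\varphi)|\le\exp(CK-K|u|_1/2) \tag{4.2}$$
whenever all coordinates of $\varphi$ have absolute value at most $\pi(N-1)$.

Write $\Pi=\sum_\nu\varepsilon_\nu e^{i\varphi_\nu}$; each $\varphi_\nu$ lies in this range. Regard $A$ as a function on $\hat{\mathfrak t}^*$ by restriction. Fubini's theorem gives
$$|\mathfrak S|\,\mathcal Z_{P,K}(t)=\sum_\nu\varepsilon_\nu\int k_K(u-i\varphi_\nu)\,(P\mathfrak d)(\partial)A(U_t+u)\,du .$$
Fix a cube $\Omega$ about the origin, so large that (4.2) is at most $e^{-K-K|u|_1/4}$ on its boundary and outside it. At real points $U$, each derivative of $A$ is $O(e^{\langle U,s^\circ\rangle})$. So for $t\ge1$, the region outside $\Omega$ contributes $O(e^{-K})$.

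On $\Omega$, use Stokes' theorem to move $u$ to $u+i\varphi_\nu$. On any fixed compact neighborhood of $U_t$, the coefficients in Lemma 2.3 are $O(t^C)$. By Gronwall's inequality, the derivatives of $A$ there are at most $\exp(Ct^C)$. The boundary terms are thus $O(\exp(Ct^C-K))$. For $K\ge t^b$ with $b$ large, and $t$ large, we get
$$|\mathfrak S|\,\mathcal Z_{P,K}(t)=\int_\Omega k_K(u)\,(P\mathfrak d)(\partial)B(U_t+u)\,du+O(e^{-K/2}).$$

Let $\mathcal Y=\max_a|Q_a(\partial)B(U_t)|$. By Lemma 2.3 and Gronwall's inequality, the value of $(P\mathfrak d)(\partial)B$ at $U_t+u$ differs from its value at $U_t$ by at most $Ct^C|u|e^{Ct^C|u|}\mathcal Y$. Proposition 2.2 and (4.1) now give
$$|\mathcal Z_{P,K}(t)-\mathcal Z_P(t)|\le Ct^CK^{-1/2}\mathcal Y+Ce^{-K/2}. \tag{4.3}$$
For a fixed $t>0$, the same argument applies with constants depending on $t$. This proves (1).

The function $B$ is $\mathfrak S$-anti-invariant, and $U_t$ is fixed by $\mathfrak S$. We may therefore replace $Q_a$ in the definition of $\mathcal Y$ by its antisymmetrization $P_a\mathfrak d$. Hence $\mathcal Y=|\mathfrak S|\max_a|\mathcal Z_{P_a}(t)|$.

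Apply (4.3) to the $P_a$, with $b$ large enough that the term containing $\mathcal Y$ can be absorbed. This bounds $\mathcal Y$ by $C(\max_a|\mathcal Z_{P_a,K}|+e^{-K/2})$. Finally, Lemma 2.3 gives $|\mathcal Z_P|\le Ct^C\mathcal Y$ for every $P$. ∎

### 4.2. Whittaker functions and positivity

For $s\in\mathbb C^r$, the Whittaker function is
$$\Psi_s(\lambda)=\int_{\text{shape}(g)=\lambda}e^{-F(g)}\prod_ig_{ii}^{s_i}.$$
We use two standard facts; see [OSZ, §2] and [GKLO], where $\lambda$ is inverted.

- The transform $\chi\mapsto\int\chi\Psi_s$ is an isometry from $L^2(\mathbb R^r_{>0})$ to the symmetric square-integrable functions on $i\mathbb R^r$, for a positive multiple of the measure $\prod_{i\ne j}\Gamma(s_i-s_j)^{-1}ds$.
- For each symmetric polynomial $P$, there is a Toda operator $\mathcal H_P$ with $\mathcal H_P\Psi_s=P(s)\Psi_s$. It is a polynomial in the $\lambda_i\partial_{\lambda_i}$ and the $\lambda_i/\lambda_{i+1}$.

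Define
$$\mathcal J_K(b;t)=\int_{\bar\vartheta(h)=\kappa\log(K/t)}\exp\Big(-b\sum_je^{-\ell_j(h)}-Km(h)\Big)\,dh .$$

**Proposition 4.2.** *There are numbers $n_K>0$ such that*
$$\mathcal Z_{1,K}(t)=n_K\,\mathcal J_K(K;t),\qquad|\mathcal Z_{P,K}(t)|\le CK^Cn_K\,\mathcal J_K(K-1;t),$$
*where $C$ depends only on $P$ and $X$. Moreover, $n_K$ is asymptotic to a positive constant times $K^{\mu}e^{\mu'K}$ for some real $\mu,\mu'$.*

*Proof.* For patterns $\mathbf y$ of width $r=r_v$ and height $2N$, set
$$\chi_K(\lambda)=\Big(\prod_i\lambda_i\Big)^K\int_{\text{shape}(\mathbf y)=\lambda}e^{-F(\mathbf y)}.$$
Theorem 3.1 gives $\int\chi_K\Psi_s=\prod_i\Gamma(K+s_i)^{2N}$.

The function $\chi_K$ is square-integrable. Indeed, $\int\chi_K^2$ is an integral over pairs of patterns of equal shape. It converges because the size of the shape is positive on every nonzero pair of nonnegative Gelfand–Tsetlin patterns.

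Apply Whittaker inversion to $\chi_{K-\sigma}$, where $\sigma$ is the common coordinate of $s^\circ_v$, and multiply by $(\prod\lambda_i)^\sigma$. Since $|\Psi_s|\le\Psi_{\operatorname{Re}s}$, we obtain the absolutely convergent formula
$$\chi_K(\lambda)=C\int_{\operatorname{Re}s=s^\circ_v}\Psi_s(\lambda)\prod_i\Gamma(K-s_i)^{2N}\prod_{i\ne j}\Gamma(s_i-s_j)^{-1}\,ds. \tag{4.4}$$

Let $\Phi(\lambda)=\int e^{-\mathcal C(u,\lambda)}Y^K\,du$. By Theorem 3.5, the integral of $\Phi\prod_v\Psi_{s_v}$ factors over the matrix entries:
$$\int\Phi\prod_v\Psi_{s_v}=\Gamma(2K)^{p'}\prod_w\Gamma(w(s))\prod_{v,i}\Gamma(K+s_{v,i})^{p_v^+}\Gamma(K-s_{v,i})^{p_v^--2N}. \tag{4.5}$$
Here $p'$ counts the entries lying in both a padding row and a padding column.

Integrate $\Phi(\lambda)\prod_v\chi_K(\lambda_v/q_v)$ over $\lambda$, using (4.4), (4.5), and $\Psi_s(\lambda/q)=q^{-|s|}\Psi_s(\lambda)$. Fubini's theorem applies because (4.5) is finite at $s^\circ$. Next integrate over $q_{v_0}$; by Fourier inversion, this restricts $s$ to $s^\circ+i\mathfrak t$.

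Put $e=\sum_v(p_v^+-p_v^-)|s_v|$ and $p=\sum_vr_v(p_v^++p_v^-)$. The result of the two integrations is
$$\int_{\bar\vartheta=U_t-e\log K}\exp\Big(-\sum_je^{-\ell_j}-Km\Big)=C\,\Gamma(K)^p\,\Gamma(2K)^{p'}\mathcal Z_{1,K}(t).$$
By (3.1), $\vartheta(h_0)=\kappa+e$, and counting matrix entries gives $m(h_0)=p+2p'$. Translating by $h_0\log K$ proves the first assertion, with
$$n_K=C\,K^{(p+2p')K}\,\Gamma(K)^{-p}\,\Gamma(2K)^{-p'}.$$
Stirling's formula gives its asymptotics.

To insert $P$, extend it to an invariant polynomial on $\hat{\mathfrak t}$ and apply the corresponding Toda operators to the functions $\chi_K$. Each $\lambda_i/\lambda_{i+1}$ is a product of two terms of $F(\mathbf y)$. So the integrand is multiplied by a fixed polynomial in $K$ and the $e^{-\ell_j}$. After the translation, this factor is at most $CK^C\exp(\sum_je^{-\ell_j})$.

The resulting majorant is integrable, since translation along $h_0$ reduces it to the case $P=1$ with different $q$. This justifies the same two integrations and proves the inequality. ∎

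## 5. Decay of the flat section

### 5.1. Removing the regulator

Let $H=\operatorname{span}\Sigma=\{\ell_j=0\text{ for }j\in S\}$. Choose a complement $H'$ to $H_0$ in $\ker\bar\vartheta$. Proposition 3.6 gives $\Lambda_{\mathbb R}=H'\oplus H$.

Since $m$ cuts out the face $\Sigma$, it is a combination of the $\ell_j$, $j\in S$, with strictly positive coefficients. Hence
$$\mathcal G=\sum_{j\in S}e^{-\ell_j}+m$$
is strictly convex and proper on $H'$. Let $h_*$ be its minimum point. For $\eta\in H'$, we have
$$\mathcal G(h_*+\eta)-\mathcal G(h_*)\ge C^{-1}\min(|\eta|^2,|\eta|),\qquad\sum_{j\in S}e^{-\ell_j}\le2\mathcal G+C. \tag{5.1}$$
Define
$$f(y)=\sum_{j\notin S,\ \ell_j(h_1)=1}e^{-\ell_j(h_*)}e^{-\ell_j(y)}\qquad(y\in H_0).$$
This is a Laurent polynomial in $n$ variables with positive coefficients, with respect to the lattice $H_0\cap\Lambda$. Let $\mathcal I(t)=\int_{H_0}e^{-tf}dy$, which a priori may be infinite.

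**Proposition 5.1.**

1. *The origin is interior to the Newton polytope of $f$, and $\mathcal Z_1=c_\infty\mathcal I$ for a constant $c_\infty>0$.*
2. *For $t\ge1$ and all large $K\ge t^2$, we have $|\mathcal Z_{P,K}(t)|\le CK^Ce^{-t\min f}$.*

*Proof.* Write the integration variable in $\mathcal J_K$ as $h_1\log(K/t)+h_*+\eta+y$, with $\eta\in H'$ and $y\in H_0$. Proposition 4.2 becomes $\mathcal Z_{1,K}(t)=c_K\langle\mathcal L\rangle_K$, where
$$c_K=n_K\int_{H'}e^{-K\mathcal G},\qquad\mathcal L(\eta)=\int_{H_0}\exp\Big(-\sum_{j\notin S}K(t/K)^{\ell_j(h_1)}e^{-\ell_j(h_*+\eta+y)}\Big)dy .$$
Here $\langle\cdot\rangle_K$ is expectation for the probability density proportional to $e^{-K\mathcal G(h_*+\eta)}$. By (5.1), this density concentrates at $\eta=0$ and has bounded moments.

Fix a small $t$. Then $\mathcal Z_1(t)>0$, because its leading term is $(\int_Xc_1^n)\log^n(1/t)/n!$. Since $\ell_j(h_1)\ge1$ for $j\notin S$, Fatou's lemma gives
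$$\liminf_{K\to\infty}\langle\mathcal L\rangle_K\ge\mathcal I(t)>0 .$$
On the other hand, every coefficient in the exponent of $\mathcal L$ is at least $K^{-C}e^{-C|\eta|}$. As $\Sigma\cap H_0=0$, it follows that $\langle\mathcal L\rangle_K\le C\log^nK$.

Proposition 4.1(1) now shows that $C^{-1}\log^{-n}K\le c_K\le C$. But Laplace's method and Proposition 4.2 show that $c_K$ is asymptotic to a positive constant times $K^{\mu}e^{\mu'K}$ for some $\mu,\mu'$. Both exponents must vanish, so $c_K\to c_\infty>0$.

The Fatou bound then forces $\mathcal I(t)<\infty$. This happens only if the origin is interior to the Newton polytope of $f$. In particular,
$$\mathcal I(\tau)\le C(1+|\log\tau|)^ne^{-\tau\min f}\qquad(\tau>0). \tag{5.2}$$
Now let $t>0$ be arbitrary. Dropping the terms with $\ell_j(h_1)>1$ gives $\mathcal L(\eta)\le\mathcal I(te^{-C|\eta|})$. Dominated convergence shows that $\langle\mathcal L\rangle_K\to\mathcal I(t)$, which proves (1).

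For (2), use the inequality in Proposition 4.2. By (5.1), replacing $K$ by $K-1$ in the terms indexed by $S$ gives a density at most $Ce^{-(K-2)\mathcal G}$. Therefore
$$|\mathcal Z_{P,K}(t)|\le CK^C\Big\langle\mathcal I\big((1-K^{-1})te^{-C|\eta|}\big)\Big\rangle_{K-2}.$$
By (5.2), the right side is at most
$$CK^Ce^{-t\min f}\big\langle(1+|\eta|)^ne^{Ct|\eta|}\big\rangle_{K-2}.$$
The last expectation is bounded for $t\le\sqrt K$, by (5.1). ∎

### 5.2. The conifold value

It remains to identify $\min f$. Write $\operatorname{CT}$ for the constant term.

**Lemma 5.2.** *Let $f$ be a Laurent polynomial in $n$ variables with positive coefficients, whose Newton polytope contains the origin in its interior. Suppose that*
$$\int e^{-tf}\sim\sum_{k\ge0}t^kp_k(\log(1/t))\qquad(t\to0),$$
*where the $p_k$ are polynomials of degree at most $n$. Then the coefficient of degree $n$ in $p_k$ is $\upsilon(-1)^k\operatorname{CT}(f^k)/k!$, where $\upsilon>0$ is independent of $k$.*

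The lemma is proved in Appendix A.

*Proof of Theorem 1.2.* The definition of $\mathcal Z_1$ gives an expansion as in Lemma 5.2. By Proposition 2.1, the coefficient of $t^k\log^n(1/t)$ in it is
$$\frac{(-1)^k}{n!}\Big(\int_Xc_1^n\Big)\,[t^k]\big(e^{ct}G_X(t)\big).$$
Proposition 5.1(1) and Lemma 5.2 imply that $e^{ct}G_X(t)=\operatorname{CT}(e^{tf})$. Since $G_X$ has no linear term, $c=\operatorname{CT}(f)$.

Thus $f_X=f-c$ has positive coefficients, and $k!\,G_k=\operatorname{CT}(f_X^k)$. By (2.1), $Z_1=c_\infty\int e^{-tf_X}$.

The terms of $f_X$ at its minimum point, divided by $\min f_X$, are the step probabilities of a lattice random walk with mean zero. The probability of being at the origin at time $k$ is $\operatorname{CT}(f_X^k)/(\min f_X)^k$. By the local limit theorem, it decays only polynomially along an arithmetic progression. Hence $T_{\rm con}=\min f_X$, which proves part (2). Laplace's method gives the asymptotic formula for $Z_1$ in part (1).

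Finally, take $K=t^b$ as in Proposition 4.1(2) and apply Proposition 5.1(2). For every $P$, we obtain
$$\mathcal Z_P(t)=O(t^Ce^{-t\min f}).$$
Equation (2.1) now gives $Z_\phi(t)=O(t^Ce^{-T_{\rm con}t})$ for every $\phi$. ∎

*Proof of Corollary 1.3.* Under Property $\mathcal O$, the original conjecture says that all $Z_\phi$ are $O(t^Ce^{-\rho t})$ [GGI, §3]. If $\rho=T_{\rm con}$, this is Theorem 1.2(1).

Conversely, the original conjecture and our asymptotic formula for $Z_1$ give $\rho\le T_{\rm con}$. By Gronwall's inequality, no nonzero flat section is $O(e^{-(\rho+\varepsilon)t})$ with $\varepsilon>0$. So Theorem 1.2(1) gives $T_{\rm con}\le\rho$. ∎

## Appendix A. Proofs of technical lemmas

*Proof of Proposition 2.1.* We follow the localization proof of [CK14, Thm. 5.4.1], with one additional insertion. Let $J^{0+}_\phi$ be defined like $J_\phi$, using stable quasimaps in place of stable maps.

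Consider the space of stable graph quasimaps to $X$ of a given class, with one marked point lying over $\infty\in\mathbb P^1$. The source curve is smooth over $0$. Evaluation there is a $\mathbb C^*$-equivariant map to $[V/G]$, along which we pull back $P$. Pull back $\phi$ at the marked point, and integrate the product against the virtual class. The space is proper, so the result is a polynomial in the equivariant parameter $\hbar$.

A fixed quasimap consists of a base point at $0$ and a two-pointed quasimap over $\infty$. On the fixed component at $0$ indexed by $d$, the class $P$ restricts to $P(x+d\hbar)$. The total contribution from $0$ is $I_P$, by Webb's abelianization formula and its version with insertions [Web, Thm. 1.1.1 and §6]; see also [CK16]. Localization therefore shows that the Poincaré pairing
$$\big(I_P(t,\hbar),J^{0+}_\phi(t,-\hbar)\big)$$
has no negative powers of $\hbar$.

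Since $\kappa(d)\ge1$ for nonzero effective $d$, homogeneity gives $I_1=1+ct/\hbar+O(\hbar^{-2})$ for a scalar $c$. Zhou's wall-crossing theorem [Zho] identifies two-pointed quasimap invariants with Gromov–Witten invariants shifted by the nonnegative part of $\hbar I_1-\hbar$. That shift is $ct\cdot1$, so the string equation gives $J^{0+}_\phi=e^{ct/\hbar}J_\phi$.

Finally, the identity $(J_\phi(t,\hbar),J_{\phi'}(t,-\hbar))=(\phi,\phi')$ shows that $M_{P,a}$ is the displayed pairing with $\phi=\phi^a$. It is homogeneous and has no negative powers of $t$ or $\hbar$, so it is a polynomial. ∎

*Proof of Lemma 3.2.* Jacobi's identity gives
$$\Delta_{I,J}(\iota g)=\Delta_{J^c,I^c}(g)/\det g .$$
The nonzero minors of $g$ are subtraction-free in its pattern, by the planar network of [BFPS, §3.2]. So the involution $\iota$ is subtraction-free.

Let $\Delta_k$ be the lower left $k\times k$ minor. Then $\Delta_k(\iota g)=\Delta_{r-k}(g)/\det g$, which gives the assertion about shapes.

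The minor $\Delta_{[i,j]}$ is linear in $g_{j,j-i+1}$, with coefficient $\Delta_{[i,j-1]}$. Ordering the entries by columns, and then by rows, gives a triangular Jacobian. Thus the logarithmic volume form is $\pm\prod_{i\ge j}dg_{ij}/\prod_{k=1}^r\Delta_k$. Under $\iota$, the numerator and denominator are both multiplied by $\pm(\det g)^{-r-1}$.

By [BFPS, §3.3],
$$F(g)=\sum_{k=1}^{r-1}\frac{\Delta_{\{k\}\cup[k+2,r],\,[1,r-k]}+\Delta_{[k+1,r],\,[1,r-k-1]\cup\{r-k+1\}}}{\Delta_{r-k}} .$$
Jacobi's identity exchanges the first term for $k$ with the second term for $r-k$. Hence $F(\iota g)=F(g)$. ∎

*Proof of Lemma 3.3.* Consider the four ordered bases
$$\mathsf A^0=(e_1,e_2,\dots),\quad\mathsf A^1=g\mathsf A^0,\quad\mathsf A^2=gg'\mathsf A^0,\quad\mathsf A^3=(e_r,-e_{r-1},e_{r-2},\dots).$$
For $p\in\mathbb Z_{\ge0}^4$ with $|p|=r$, let $D(p)$ be the determinant formed from the first $p_i$ vectors of $\mathsf A^i$, for $i=0,1,2,3$ in order. Then
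$$\begin{aligned}D(a,b,0,d)&=\Delta_{[a+1,a+b]}(g),\\D(a,0,c,d)&=\Delta_{[a+1,a+c]}(gg'),\\D(0,b,c,d)&=g_{11}\cdots g_{r-d,r-d}\,\Delta_{[b+1,b+c]}(g').\end{aligned}$$
The edge $p_1=p_2=0$ has $D=1$. The other values on the faces $p_2=0$ and $p_0=0$ are related to the two patterns by an invertible monomial map.

For $|p|=r-2$, write $D_{ij}$ for the value at $p$ plus the $i$th and $j$th unit vectors. The three-term Plücker relation reads
$$D_{02}D_{13}=D_{01}D_{23}+D_{03}D_{12}.$$
Replace $D_{13}$ by $D_{02}$, for all $p$ in increasing order of $p_0+p_2$. At each step the four values on the right are among the current coordinates, so the step is admissible. We end with the faces $p_1=0$ and $p_3=0$.

The first of these faces is the pattern of $gg'$. Let $u$ consist of the remaining values on the second. The three sides of the face $p_3=0$ determine the shapes of $g,g',gg'$ monomially. This proves (1).

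For distinct $i,j,k$, set
$$R_i(j,k)=\sum_p\frac{D_{ii}D_{jk}}{D_{ij}D_{ik}},$$
where $|p|=r-2$ and $p$ is supported on $\{i,j,k\}$. Substituting the minors above gives
$$F(g)=R_0(1,3)+R_1(3,0),\quad F(g')=R_1(2,3)+R_2(3,1),\quad F(gg')=R_0(2,3)+R_2(3,0).$$

Suppose $(i,j,k)$ is cyclically ordered, and fix a summand. Let $\xi,\xi'$ be the next two vectors of $\mathsf A^i$, and let $\zeta_j,\zeta_k$ be the next vectors of $\mathsf A^j,\mathsf A^k$. Write $[\cdot,\cdot]$ for the determinant with the $r-2$ common vectors placed first. The reordering signs cancel, and the summand equals
$$\frac{[\xi,\xi'][\zeta_j,\zeta_k]}{[\xi,\zeta_j][\xi,\zeta_k]}=\frac{[\xi',\zeta_k]}{[\xi,\zeta_k]}-\frac{[\xi',\zeta_j]}{[\xi,\zeta_j]} .$$
For fixed $p_i$, each ratio on the right depends only on the span of the common vectors and the relevant $\zeta$. The sum over $p_j,p_k$ therefore telescopes. It follows that $R_i(j,k)=\Xi_i(k)-\Xi_i(j)$, where $\Xi_i(j)$ depends only on $\mathsf A^i$ and $\mathsf A^j$. Consequently,
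$$F(g)+F(g')-F(gg')=R_0(1,2)+R_1(2,0)+R_2(0,1).$$
The right side involves only the face $p_3=0$, which proves (2). ∎

*Proof of Lemma 5.2.* Put $t=e^{-L}$ and use logarithmic coordinates on the torus. Then $tf=\sum_jc_je^{-\ell_j}$ for integral linear forms $\ell_j$ on $\mathbb R^{n+1}$, each having $L$-coefficient one. The cone $\Sigma_f=\{\ell_j\ge0\}$ is pointed and full-dimensional, and $L$ is positive on its nonzero points.

For an integral form $\mu$, define
$$\mathcal M_\mu(\varepsilon)=\int_{\mathbb R^{n+1}}\exp\Big(-\sum_jc_je^{-\ell_j}-\mu-\varepsilon L\Big),$$
which converges for large $\operatorname{Re}\varepsilon$. Integration by parts in a direction $h$ gives
$$(\mu+\varepsilon L)(h)\,\mathcal M_\mu=\sum_jc_j\ell_j(h)\,\mathcal M_{\mu+\ell_j}. \tag{A.1}$$
We claim that $\mathcal M_\mu$ continues meromorphically to $\operatorname{Re}\varepsilon>0$, and that
$$\lim_{\varepsilon\to0^+}\varepsilon^{n+1}\mathcal M_\mu(\varepsilon)=\Big(\int_{\Sigma_f}e^{-L}\Big)\sum_{\substack{k_j\ge0\\ \sum k_j\ell_j=-\mu}}\ \prod_j\frac{(-c_j)^{k_j}}{k_j!}. \tag{A.2}$$

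First suppose $\mu\ge0$ on $\Sigma_f$. Then $\mu$ is a nonnegative combination of the $\ell_j$, and the integral converges for $\operatorname{Re}\varepsilon>0$. Rescale the integration variable by $1/\varepsilon$. For small $\varepsilon$, the new integrand is at most
$$C\exp\Big(-L-\sum_j\frac{c_j}{2\varepsilon}\max(0,-\ell_j)\Big).$$
By dominated convergence, the limit is $\int_{\Sigma_f}e^{-L}$ if $\mu=0$, and zero otherwise. This agrees with (A.2).

In general, induct on $\sum_h\max(0,-\mu(h))$, where $h$ runs over the primitive generators of the rays of $\Sigma_f$. Choose $h$ with $\mu(h)<0$. Every term with nonzero coefficient on the right of (A.1) has a smaller value of this sum. The right side of (A.2) satisfies (A.1) at $\varepsilon=0$, so the claim follows.

Now take $\mu=-kL$. The sum in (A.2) is $(-1)^k\operatorname{CT}(f^k)/k!$, while
$$\mathcal M_\mu(\varepsilon)=\int_0^\infty t^{\varepsilon-k}\Big(\int e^{-tf}\Big)\frac{dt}t .$$
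By the assumed expansion, the left side of (A.2) is $n!$ times the coefficient of degree $n$ in $p_k$. ∎
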